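\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcH}{\mathcal{H}}

\title[Hyperplanes of round matroids]{Catenary data and the
  hyperplanes of round matroids with no long line minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A matroid is round if it is not the union of two hyperplanes.  Brown
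  and Nelson conjectured that a round matroid of large rank $r$ with
  no $U_{2,\ell+2}$-minor has at most $(\ell^r-1)/(\ell-1)$
  hyperplanes.  We show that for every $\ell\geq 10$ the conjecture
  fails by a factor exponential in $r$.  Our examples have at least
  $(\ell^2/27)^{r-o(r)}$ hyperplanes; the best earlier examples, which
  are not round, have about $(c\ell)^{3r/2}$.  We also show that a
  round matroid with no $U_{2,\ell+2}$-minor has at most $B^r$
  hyperplanes, where $B$ depends only on $\ell$.  Under a fractional
  strengthening of roundness, we determine the largest number of flats
  of each rank up to an absolute constant in the base: for large
  $\ell$, it is $\Theta(\ell)^{k(r-k)}$ for flats of rank $k\leq r-2$,
  as for projective geometries, and $\Theta(\ell)^{2r-3}$ for
  hyperplanes.  These last upper bounds come from sorting orderings of the
  ground set by the flags that they generate, the idea behind the
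  catenary data of Bonin and Kung.
\end{abstract}

\maketitle

\section{Hyperplanes and long lines}\label{sec:intro}

Kung \cite{Kung} proved that, for a prime power $q$, no rank-$r$
matroid without a $U_{2,q+2}$-minor has more points than the
projective geometry $\PG(r-1,q)$.  Bonin conjectured that the same
holds for flats of every rank (see \cite[p.~582]{Oxley}).

Let $M$ be a rank-$r$ matroid on a set $E$, with closure operator
$\cl$.  We write $W_k(M)$ for the number of rank-$k$ flats of $M$.
Flats of ranks $r-1$ and $r-2$ are \emph{hyperplanes} and
\emph{colines}.  For an integer $\ell\geq 2$, let $\mcU(\ell)$ be the
class of matroids with no $U_{2,\ell+2}$-minor.  Every rank-$2$ minor
of $M$ is a restriction of a rank-$2$ contraction, so $M$ is in
$\mcU(\ell)$ if and only if each coline of $M$ lies in at most
$\ell+1$ hyperplanes.  Kung's theorem reads as follows.

\begin{thm}[Kung]\label{thm:kung}
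  If $M$ is a rank-$r$ matroid in $\mcU(\ell)$, then
  $W_1(M)\leq (\ell^r-1)/(\ell-1)$.
\end{thm}

Nelson \cite{Nelson} proved Bonin's conjecture for rank-$k$ flats when
$r$ is large compared with $k$ and $q$.  For hyperplanes it is false.
Blokhuis (see \cite{Nelson}) found counterexamples of rank $3$ by
breaking some lines of an affine plane into two-point lines, and
Geelen and Nelson \cite{GN} found them for every $q\geq 7$.  By taking
parallel connections of such planes, Brown and Nelson \cite{BN}
obtained counterexamples of every rank for $\ell\geq 10$, with about
$(c\ell)^{3r/2}$ hyperplanes when $r$ and $\ell$ are large.  They
observed that this is far from the known upper bound $\ell^{r(r-1)}$
\cite{Geelen}, and that their matroids are not $3$-connected.  A
matroid is \emph{round} if its ground set is not the union of two
hyperplanes.  Brown and Nelson proposed that this strong form of
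connectivity restores Bonin's bound \cite[Conjecture 1.3]{BN}.

\begin{conj}[Brown and Nelson]\label{conj:BN}
  Let $\ell\geq 2$.  If $M$ is a round matroid in $\mcU(\ell)$ whose
  rank $r$ is sufficiently large, then
  $W_{r-1}(M)\leq (\ell^r-1)/(\ell-1)$.
\end{conj}

\noindent
(The arXiv version of \cite{BN} prints the bound as
$\ell^{r-1}/(\ell-1)$, an evident misprint.  Our examples exceed both
numbers.)

In this paper, we disprove Conjecture \ref{conj:BN} for every
$\ell\geq 10$ and find bounds that hold in its place.  For some of these
bounds, we use the method by which Bonin and Kung \cite{BK} identified the
information in Derksen's $\mathcal{G}$-invariant: sort the orderings
of the ground set by the flags of flats that they generate.  In
Section \ref{sec:catenary}, we use a weighted form of their count to
show that a matroid can have only a few heavy hyperplanes.  In Section
\ref{sec:constructions} we produce many light ones by breaking up
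hyperplanes of a representable matroid.  Section \ref{sec:round}
contains the main result, Theorem \ref{thm:main}: for $\ell\geq 10$
and $r\geq 4$, some round rank-$r$ matroid in $\mcU(\ell)$ has at
least
\[
\frac{1}{\ell^4r^2}\,
\Bigl(\max\Bigl\{\frac{16\ell}{15},\,\frac{\ell^2}{27}\Bigr\}\Bigr)^{r}
\]
hyperplanes.  In Section \ref{sec:diffuse}, we consider diffuse
matroids, which satisfy a fractional strengthening of roundness.  For
these, we show that Bonin's conjecture has the right order of growth
for all flats other than hyperplanes, and that the right order for
hyperplanes is $\Theta(\ell)^{2r-3}$.  As a corollary, the largest
number of planes in any rank-$4$ matroid in $\mcU(\ell)$ has order
$\ell^5$.  In the final section, we show that the number of
hyperplanes of a round matroid in $\mcU(\ell)$ is at most singly
exponential in the rank.

\section{Weighted catenary data}\label{sec:catenary}

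A \emph{flag} of $M$ is a chain
$X_0\subset X_1\subset\cdots\subset X_r$ in which $X_i$ is a rank-$i$
flat.  An ordering of $E$ generates a flag, which consists of the
closures of its initial segments.  Bonin and Kung \cite[Lemma 3.1 and
Theorem 3.3]{BK} showed that the contribution of the orderings with a
given flag to the $\mathcal{G}$-invariant depends only on the sizes of
the flats in the flag; the \emph{catenary data} of $M$ lists how many
flags have each sequence of sizes.  The fraction of orderings that
generate the flag $(X_i)$ is
\[
\prod_{i=1}^r \frac{|X_i-X_{i-1}|}{|E-X_{i-1}|},
\]
and these fractions add up to $1$.  We need this identity with weights
in place of sizes.  A \emph{weighting} of $M$ is a function
$w:E\to[0,1]$ with $w(E)=1$, where $w(X)=\sum_{e\in X}w(e)$.

\begin{lemma}\label{lem:flags}
  Let $w$ be a weighting of $M$, let $Y$ be a flat, and let
  $0\leq k\leq r(Y)$.  Assume that $w(Y-X)>0$ for each flat
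  $X\subseteq Y$ of rank less than $k$.  Then
  \[
  \sum_{X_0\subset\cdots\subset X_k\subseteq Y}\ \prod_{i=1}^k
  \frac{w(X_i-X_{i-1})}{w(Y-X_{i-1})}=1,
  \]
  where the sum is over all chains of flats with $r(X_i)=i$.
\end{lemma}

\begin{proof}
  For fixed $X_{k-1}$, the differences $X_k-X_{k-1}$ partition
  $Y-X_{k-1}$, so the last factors add up to $1$.  Now use induction
  on $k$.
\end{proof}

Comparing this identity for $E$ with the same identity for a
hyperplane gives the inequality that we will use.  The comparison is
the one by which Karger and Stein \cite{KS} count small cuts in a
graph.

\begin{prop}\label{prop:heavy}
  Let $M$ have rank $r\geq 2$, let $\delta<1$, and let $w$ be a
  weighting in which every coline has weight at most $\delta$.  Then
  \[
  \sum_{H\,:\,w(H)>\delta}\bigl(w(H)-\delta\bigr)^{r-1}\leq 1,
  \]
  where the sum is over hyperplanes.
\end{prop}

\begin{proof}
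  Every flat of rank at most $r-2$ has weight at most $\delta$.  Apply
  Lemma \ref{lem:flags} with $Y=E$ and $k=r-1$, and let $\pi(H)$ be
  the sum of the terms in which $X_{r-1}=H$.  Thus $\sum_H\pi(H)=1$.
  If $w(H)>\delta$ and $X$ is a flat properly contained in $H$, then
  \[
  \frac{1}{w(E-X)}\geq 1\geq\frac{w(H)-\delta}{w(H-X)}.
  \]
  Use this in each of the $r-1$ factors of each term of $\pi(H)$.  By
  Lemma \ref{lem:flags} with $Y=H$, we get
  $\pi(H)\geq (w(H)-\delta)^{r-1}$.
\end{proof}

\begin{ex}\label{ex:PG}
  Give all points of $\PG(r-1,q)$ the same weight.  Colines have
  weight less than $q^{-2}$ and hyperplanes have weight about $1/q$.
  For fixed $r$ and large $q$, Proposition \ref{prop:heavy} bounds the
  number of hyperplanes by $(1+o(1))q^{r-1}$, which is asymptotically
  exact.
\end{ex}

Proposition \ref{prop:heavy} says nothing about hyperplanes of weight
at most $\delta$.  The hyperplanes that we construct next are
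independent sets, and they are disjoint from the elements that make
the matroid round.

\section{Constructions}\label{sec:constructions}

We use three constructions: erecting hyperplanes, forming a double
cone over a circuit, and adding random vectors.

\subsection{Erecting hyperplanes}

Following Crapo \cite{Crapo}, we call a rank-$r$ matroid $N$ an
\emph{erection} of a rank-$(r-1)$ matroid if that matroid is the
truncation of $N$.  The next lemma replaces some hyperplanes of a
matroid by erections of them.  Circuit-hyperplane relaxation and
Blokhuis's breaking of lines are special cases.

\begin{lemma}\label{lem:erect}
  Let $M_0$ be a matroid of rank $r\geq 2$ on $E$, and let $\mcP$ be a
  set of hyperplanes of $M_0$.  For each $P\in\mcP$, let $N_P$ be a
  rank-$r$ erection of $M_0|P$.  There is a rank-$r$ matroid $M$ on
  $E$ that has the same flats of each rank $k\leq r-2$ as $M_0$, and
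  whose hyperplanes are the hyperplanes of $M_0$ not in $\mcP$
  together with the hyperplanes of the matroids $N_P$.
\end{lemma}

\begin{proof}
  Call the hyperplanes of $N_P$ the \emph{pieces} of $P$, and call a
  flat of $M_0$ \emph{low} if its rank is at most $r-2$.  The flats of
  $N_P$ of rank at most $r-2$ are exactly the low flats contained in
  $P$, and each piece has rank $r-1$ in $M_0$.  Let $\mcH$ consist of
  all pieces and all hyperplanes of $M_0$ not in $\mcP$.  Let $\mcF$
  consist of $E$, the members of $\mcH$, and the low flats.

  We first show that two distinct members of $\mcF-\{E\}$ meet in a
  low flat.  This is clear if neither is a piece, or if both are
  pieces of the same $P$.  Let $Q$ be a piece of $P$, and let $X$ be a
  flat of $M_0$ other than $P$ and $E$.  Then $X\cap P$ is low, so
  $Q\cap X=Q\cap(X\cap P)$ is a flat of $N_P$ of rank at most $r-2$,
  and hence is low.  If $Q'$ is a piece of $P'\neq P$, then applying
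  this twice shows that $Q\cap Q'=Q'\cap(Q\cap P')$ is low.  Thus
  $\mcF$ is closed under intersection, and no member of $\mcH$
  contains another.

  By the flat axioms, it remains to check that for $F\in\mcF-\{E\}$,
  the minimal members of $\mcF$ that properly contain $F$ have union
  $E$.  If $F\in\mcH$, then the only such member is $E$.  If $F$ is a
  coline of $M_0$, then they are the members of $\mcH$ that contain
  $F$.  These have union $E$, since for each $P\in\mcP$ containing
  $F$, the pieces of $P$ that contain $F$ have union $P$.  If $F$ has
  rank at most $r-3$, then the flats that cover $F$ in $M_0$ are low.
  They contain no piece, so they are still minimal, and their union is
  $E$.  Hence $\mcF$ is the set of flats of a matroid, and this
  description of the covers shows that the ranks are as claimed.
\end{proof}

\subsection{Double cones}\label{sec:cone}

Fix $r\geq 4$ and set $m=r-1$.  Let $q\geq 4$ be a power of $2$, and
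let $g$ be an integer with $2\leq g\leq q/2$.  Choose an additive map
$\tau$ from $\GF(q)$ onto $\GF(2)$.  Let $A_1,\ldots,A_{m-1}$ be
$g$-element subsets of $\tau^{-1}(0)$, and let $A_m$ be a $g$-element
subset of $\tau^{-1}(1)$.  Then
\begin{equation}\label{eq:nonzero}
  y_1+y_2+\cdots+y_m\neq 0\qquad\text{whenever } y_i\in A_i
  \text{ for all } i.
\end{equation}

Let $V$ be the $r$-dimensional vector space over $\GF(q)$ with basis
$e_1,\ldots,e_{m-1},a,b$, and set $e_m=-(e_1+\cdots+e_{m-1})$.  The
\emph{double cone} is the spanning set
\[
D=\{e_i+xa+yb\,:\,1\leq i\leq m,\ x\in\GF(q),\ y\in A_i\}.
\]
It is a subset of the configuration obtained from the circuit
$\{e_1,\ldots,e_m\}$ by applying Whittle's $q$-cone construction
\cite{Whittle} twice.

Let $\mcX$ be the set of vectors $\mathbf{x}=(x_1,\ldots,x_m)$ over
$\GF(q)$ whose coordinates add up to $0$, so $|\mcX|=q^{r-2}$.  For
$\mathbf{x}\in\mcX$, let $V_{\mathbf{x}}$ be the span of $b$ and the
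$m$ vectors $e_i+x_ia$.  These $m$ vectors add up to $0$, and
$V_{\mathbf{x}}$ and $a$ together span $V$.  Thus $V_{\mathbf{x}}$ is
a hyperplane of $V$ that does not contain $a$.  It follows that the
set $P_{\mathbf{x}}=D\cap V_{\mathbf{x}}$ is the disjoint union of the
$m$ \emph{legs}
\[
\{e_i+x_ia+yb\,:\,y\in A_i\},\qquad 1\leq i\leq m.
\]
Since $g\geq 2$, the set $P_{\mathbf{x}}$ spans $V_{\mathbf{x}}$.  A
\emph{partial transversal} is a subset of $P_{\mathbf{x}}$ with at
most one element in each leg; it is a \emph{transversal} if it has $m$
elements.

Define a matroid $N_{\mathbf{x}}$ on $P_{\mathbf{x}}$ by representing
the element $e_i+x_ia+yb$ by the vector $f_i+yb$ in a space with basis
$f_1,\ldots,f_m,b$.  This is a parallel connection of $m$ lines with
the base point deleted.  It has rank $r$.  Its flats are the partial
transversals, which are independent, and the unions of $s$ legs, for
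$1\leq s\leq m$, which have rank $s+1$.

\begin{lemma}\label{lem:trunc}
  The matroid $N_{\mathbf{x}}$ is an erection of the vector matroid on
  $P_{\mathbf{x}}$.
\end{lemma}

\begin{proof}
  The linear map given by $f_i\mapsto e_i+x_ia$ and $b\mapsto b$ takes
  the representation of $N_{\mathbf{x}}$ to $P_{\mathbf{x}}$.  Its
  image is $V_{\mathbf{x}}$ and its kernel is spanned by
  $z=f_1+\cdots+f_m$.  It suffices to show that $z$ is not in the span
  of any non-spanning set $S$ of $N_{\mathbf{x}}$.  This is clear if
  $S$ misses a leg.  Otherwise $S$ is a transversal, represented by
  vectors $f_i+y_ib$.  If $z$ were a linear combination of these, then
  every coefficient would be $1$, and so $y_1+\cdots+y_m=0$, contrary
  to (\ref{eq:nonzero}).
\end{proof}

For $g=2$, the vector matroid on $P_{\mathbf{x}}$ is a tipless free
spike, and this use of an additive subgroup is the standard way to
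represent free spikes over non-prime fields; see \cite{OVW}.

Now let $R$ be a finite sequence of vectors in $V$, and let $M_0$ be
the vector matroid on the disjoint union of $D$ and the terms of $R$.
We say that $\mathbf{x}\in\mcX$ \emph{misses} $R$ if no term of $R$ is
in $V_{\mathbf{x}}$.  In that case, $P_{\mathbf{x}}$ is a hyperplane
of $M_0$.  For a set $\mcS\subseteq\mcX$ all of whose members miss
$R$, let $M(R,\mcS)$ be the matroid obtained from $M_0$ by Lemma
\ref{lem:erect}, using the erections $N_{\mathbf{x}}$ with
$\mathbf{x}\in\mcS$.  The \emph{overlap} of $\mcS$ is the largest
number of members of $\mcS$ that agree on one set of $m-2$
coordinates.  The overlap is at most $q$.

\begin{prop}\label{prop:cone}
  If $\mcS$ has overlap $t$, then $M(R,\mcS)$ is a rank-$r$ matroid in
  $\mcU(q+\max\{g,t\})$ with at least $|\mcS|\,g^{r-1}$ hyperplanes.
  Each of its hyperplanes lies in a hyperplane of $V$, and each of its
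  colines lies in a subspace of $V$ of codimension $2$.
\end{prop}

\begin{proof}
  For $\mathbf{x}\in\mcS$, the $g^m$ transversals of $P_{\mathbf{x}}$
  are hyperplanes of $M(R,\mcS)$, and each of them determines
  $\mathbf{x}$.  This gives the count.  The last assertion is
  immediate from Lemma \ref{lem:erect}.

  Let $F$ be a coline.  It lies in at most $q+1$ hyperplanes of $M_0$.
  If none of these is erected, then it lies in at most $q+1$
  hyperplanes of $M(R,\mcS)$.  Otherwise $F$ is a flat of rank $m-1$
  in some $N_{\mathbf{x}}$ with $\mathbf{x}\in\mcS$, and there are two
  cases.

  Suppose that $F$ is a partial transversal of size $m-1$.  Then $F$
  determines $m-1$ coordinates of $\mathbf{x}$, and hence
  $\mathbf{x}$, so it lies in only one erected hyperplane.  The
  hyperplanes of $N_{\mathbf{x}}$ that contain $F$ are $g$
  transversals and one union of $m-1$ legs.  Thus $F$ lies in at most
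  $q+g+1$ hyperplanes of $M(R,\mcS)$.

  Suppose instead that $F$ is a union of $m-2$ legs.  Then $F$
  determines $m-2$ coordinates of $\mathbf{x}$, so it lies in at most
  $t$ erected hyperplanes.  Each of these is replaced by exactly two
  pieces that contain $F$.  Thus $F$ lies in at most $q+1+t$
  hyperplanes of $M(R,\mcS)$.
\end{proof}

\begin{ex}\label{ex:small}
  If $r=4$ and $g=2$, then the vector matroid on each $P_{\mathbf{x}}$
  is $U_{3,6}$, and $N_{\mathbf{x}}$ is $M(K_{2,3})$.  Each erected
  plane is replaced by eight $3$-point planes and three $4$-point
  planes.
\end{ex}

\begin{ex}\label{ex:plain}
  Let $\ell\geq 8$ and let $q$ be the largest power of $2$ with
  $2q\leq\ell$.  Take $g=q/2$, let $R$ be empty, and let $\mcS=\mcX$.
  For each $r\geq 4$, we get a rank-$r$ matroid in $\mcU(\ell)$ with
  at least
  \[
  q^{r-2}(q/2)^{r-1}\geq(\ell/8)^{2r-3}
  \]
  hyperplanes.  Thus the exponent $3r/2$ of \cite{BN} can be raised to
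  $2r-3$.
\end{ex}

\subsection{Random vectors}

We will make $M(R,\mcS)$ highly connected by choosing $R$ at random.
Let $v$ be uniformly distributed on $V-V_{\mathbf{x}}$, and let $U$ be
a subspace of $V$ of codimension $d$.  Either
$U\subseteq V_{\mathbf{x}}$, or exactly a $1/q$ fraction of $U$ is in
$V_{\mathbf{x}}$.  Hence
\begin{equation}\label{eq:prob}
  \Pr(v\in U)\leq q^{-d}.
\end{equation}

\begin{lemma}\label{lem:random}
  Suppose that some sequences of $n$ vectors in $V$ are designated as
  good, and that for each $\mathbf{x}\in\mcX$, a sequence of $n$
  vectors drawn independently and uniformly from $V-V_{\mathbf{x}}$ is
  good with probability at least $1/2$.  Then some good sequence is
  missed by at least $\frac12q^{r-2}(1-1/q)^n$ members of $\mcX$.
\end{lemma}

\begin{proof}
  Draw the terms of $R$ independently and uniformly from $V$.  For
  each $\mathbf{x}$, the probability that $\mathbf{x}$ misses $R$ and
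  $R$ is good is at least $\frac12(1-1/q)^n$.  Sum over $\mathbf{x}$,
  and take an outcome for which the number of such $\mathbf{x}$ is at
  least its mean.
\end{proof}

\section{Round matroids with many hyperplanes}\label{sec:round}

Each random vector destroys only a $1/q$ fraction of the hyperplanes
that we want to erect, and $3r$ random vectors suffice for roundness.
(A sequence of vectors that is not covered by two hyperplanes defines
an intersecting code; the union bound below is the usual existence
argument for such codes, which are studied in \cite{CL}.)  The
resulting loss is a constant factor per unit of rank, while erection
gains a factor $g$.  We now state the main result.

\begin{thm}\label{thm:main}
  For each integer $\ell\geq 10$, there is a number
  $K\geq\max\{16\ell/15,\ \ell^2/27\}$ such that, for every $r\geq 4$,
  some round rank-$r$ matroid in $\mcU(\ell)$ has at least
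  $K^r/(\ell^4r^2)$ hyperplanes.  Thus, Conjecture \ref{conj:BN} is
  false for every $\ell\geq 10$.
\end{thm}

\begin{proof}
  Call a pair $(q,g)$ of integers \emph{admissible} if $q\geq 8$ is a
  power of $2$, $2\leq g\leq q/2$, and $q+g\leq\ell$.  Let $K$ be the
  largest value of $2qg/3$ over admissible pairs.  We first bound $K$
  from below.

  Let $q$ be the largest power of $2$ with $q\leq\ell-2$, so $q\geq 8$
  and $\ell\leq 2q+1$, and let $g=\min\{\ell-q,q/2\}$.  This pair is
  admissible.  If $g=\ell-q$, then $\ell/(qg)=1/g+1/q\leq 5/8$.  If
  $g=q/2$, then $\ell/(qg)\leq(4q+2)/q^2<5/8$.  In both cases,
  $K\geq\frac23\cdot\frac85\,\ell=16\ell/15$.  This exceeds
  $\ell^2/27$ when $\ell<12$.  When $\ell\geq 12$, let $q$ be the
  largest power of $2$ with $3q/2\leq\ell$.  Then $(q,q/2)$ is
  admissible and $q>\ell/3$, so $K\geq q^2/3>\ell^2/27$.

  Now fix an admissible pair with $K=2qg/3$, and form the double cone
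  with these parameters.  Call a sequence of $3r$ vectors good if no
  two hyperplanes of $V$ together contain all of its terms.  The space
  $V$ has fewer than $q^r/7$ hyperplanes.  By (\ref{eq:prob}), a
  sequence drawn from $V-V_{\mathbf{x}}$ fails to be good with
  probability at most
  \[
  \frac{q^{2r}}{49}\Bigl(\frac{2}{q}\Bigr)^{3r}
  =\frac{1}{49}\Bigl(\frac{8}{q}\Bigr)^{r}<\frac12.
  \]
  Since $(1-1/q)^3\geq(7/8)^3>2/3$, Lemma \ref{lem:random} gives a
  good sequence $R$ that is missed by at least
  $\frac12q^{r-2}(2/3)^r$ members of $\mcX$.

  Each member of $\mcX$ agrees on $m-2$ coordinates with
  $\binom{m}{2}(q-1)$ others, and $1+\binom{m}{2}(q-1)\leq qr^2/2$.
  Choosing greedily among the members that miss $R$, we get a set
  $\mcS$ of overlap $1$ with $|\mcS|\geq q^{r-3}(2/3)^r/r^2$.  By
  Proposition \ref{prop:cone}, the matroid $M(R,\mcS)$ is in
  $\mcU(q+g)$, hence in $\mcU(\ell)$, and it has at least
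  \[
  \frac{q^{r-3}g^{r-1}(2/3)^r}{r^2}=\frac{K^r}{q^3g\,r^2}
  \geq\frac{K^r}{\ell^4r^2}
  \]
  hyperplanes.  It is round because each of its hyperplanes lies in a
  hyperplane of $V$ and $R$ is good.  Finally, $K^r/(\ell^4r^2)$
  exceeds $\ell^r$ for all large $r$, since $K\geq 16\ell/15$.
\end{proof}

\section{Diffuse matroids}\label{sec:diffuse}

In this section, we show that the exponent in Example \ref{ex:plain}
is exact for a class of highly connected matroids.  Set
\[
\delta=\frac{1}{4\ell+4}.
\]
A matroid of rank at least $3$ in $\mcU(\ell)$ is
\emph{$\ell$-diffuse} if it has a weighting in which every coline has
weight at most $\delta$.  By Example \ref{ex:PG}, the projective
geometry $\PG(r-1,q)$ is $\ell$-diffuse if $q\leq\ell$ and
$q^2\geq 4\ell+4$.

For the next two lemmas, let $M$ be an $\ell$-diffuse matroid of rank
$r$, and let $w$ be such a weighting.

\begin{lemma}\label{lem:quarter}
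  Every hyperplane of $M$ has weight at most $1/4$.  In particular,
  $M$ is round.
\end{lemma}

\begin{proof}
  Let $H$ be a hyperplane and fix a coline of $M|H$.  At most $\ell+1$
  hyperplanes of $M|H$ contain it.  They cover $H$, and they are
  colines of $M$.  Hence $w(H)\leq(\ell+1)\delta=1/4$.
\end{proof}

Call a hyperplane $H$ \emph{heavy} if $w(H)\geq 2\delta$, and for such
a hyperplane set $u(H)=(w(H)-\delta)^{r-1}$.  By Proposition
\ref{prop:heavy}, the numbers $u(H)$ add up to at most $1$.  The next
lemma shows that every flat of rank at most $r-2$ is an intersection
of heavy hyperplanes, and in many ways.

\begin{lemma}\label{lem:separate}
  Let $F$ be a flat of rank $k\leq r-2$, let $j=r-k$, and let
  $e\in E-F$.  Let $\mcH(F,e)$ be the set of heavy hyperplanes that
  contain $F$ but not $e$.  Then
  \[
  \sum_{H\in\mcH(F,e)}u(H)\geq 4^{-j}\delta^k.
  \]
\end{lemma}

\begin{proof}
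  Draw $y_1,\ldots,y_{j-1}$ independently from the distribution $w$.
  For $1\leq i\leq j-2$, the flat
  $\cl(F\cup\{e,y_1,\ldots,y_{i-1}\})$ has rank at most $r-2$, so
  $y_i$ avoids it with probability at least $1-\delta\geq 1/2$.  If
  this happens for every such $i$, then
  $Y=\cl(F\cup\{y_1,\ldots,y_{j-2}\})$ is a coline that does not
  contain $e$.

  The hyperplanes that contain $Y$ cover $E$.  The one that contains
  $e$ has weight at most $1/4$ by Lemma \ref{lem:quarter}.  Among the
  others, those that are not heavy have total weight at most
  $2\ell\delta<1/2$.  Thus, with conditional probability at least
  $1/4$, the element $y_{j-1}$ lies in a member of $\mcH(F,e)$ that
  contains $Y$.

  Hence, with probability at least $2^{-j}$, some member of
  $\mcH(F,e)$ contains all of $y_1,\ldots,y_{j-1}$.  Therefore
  \[
  \sum_{H\in\mcH(F,e)}w(H)^{j-1}\geq 2^{-j}.
  \]
  If $H$ is heavy, then $w(H)-\delta$ is at least $\delta$ and at
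  least $w(H)/2$, so $u(H)\geq\delta^k\,2^{1-j}\,w(H)^{j-1}$.  The
  lemma follows.
\end{proof}

To treat flats of small rank, we use the top-heavy theorem of Braden,
Huh, Matherne, Proudfoot, and Wang \cite[Theorem 1.1]{BHMPW}: for any
rank-$r$ matroid and any $k\leq r/2$, we have $W_k\leq W_{r-k}$.  The
bounds for colines and hyperplanes do not depend on it.

\begin{thm}\label{thm:diffuse}
  If $M$ is an $\ell$-diffuse matroid of rank $r$, then
  \[
  W_k(M)\leq(16\ell+16)^{k(r-k)}\quad\text{for }1\leq k\leq r-2,
  \qquad
  W_{r-1}(M)\leq(16\ell+16)^{2r-3}.
  \]
\end{thm}

\begin{proof}
  Let $1\leq k\leq r-2$ and $j=r-k$.  Give each $j$-tuple
  $(H_1,\ldots,H_j)$ of heavy hyperplanes the mass
  $u(H_1)\cdots u(H_j)$.  The total mass is at most $1$.

  For a rank-$k$ flat $F$, build $j$-tuples as follows.  Once
  $H_1,\ldots,H_{i-1}$ are chosen, let $e$ be the first element, in
  some fixed order, of $(H_1\cap\cdots\cap H_{i-1})-F$.  (The empty
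  intersection is $E$.  If the set is empty, let $e$ be the first
  element of $E-F$.)  Then let $H_i$ be any member of $\mcH(F,e)$.
  The rank of the intersection drops at each step until the
  intersection is $F$, so $H_1\cap\cdots\cap H_j=F$.  Thus different
  flats give different tuples.  By Lemma \ref{lem:separate}, the
  tuples built from $F$ have total mass at least
  $(4^{-j}\delta^k)^j$.  Hence
  \[
  W_k(M)\leq 4^{j^2}(4\ell+4)^{kj}.
  \]

  If $j\leq k$, then this is at most $(16\ell+16)^{kj}$.  If
  $2\leq k<j$, then $W_k(M)\leq W_j(M)$, and the case just proved
  applies to flats of rank $j$.  The case $k=1$ follows from Theorem
  \ref{thm:kung}.  Finally, every hyperplane contains a coline, so
  $W_{r-1}(M)\leq(\ell+1)W_{r-2}(M)\leq(16\ell+16)^{2r-3}$.
\end{proof}

None of these exponents can be lowered.

\begin{thm}\label{thm:sharp}
  There is an absolute constant $c>0$ for which the following holds
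  whenever $\ell\geq 2^{13}$ and $r\geq 4$.  For $1\leq k\leq r-2$,
  some $\ell$-diffuse matroid of rank $r$ has at least
  $(c\ell)^{k(r-k)}$ flats of rank $k$.  Also, some $\ell$-diffuse
  matroid of rank $r$ has at least $(c\ell)^{2r-3}$ hyperplanes.
\end{thm}

\begin{proof}
  Let $q$ be the largest power of $2$ with $2q\leq\ell$, so
  $q\geq 2^{12}$ and $\ell+1\leq 4q$.  The geometry $\PG(r-1,q)$ is
  $\ell$-diffuse and has at least $q^{k(r-k)}$ flats of rank $k$.
  This proves the first assertion.

  For the second, form the double cone with $g=q/2$.  Set $n=64qr$,
  and call a sequence of $n$ vectors good if every subspace of $V$ of
  codimension $2$ contains fewer than $4r$ of its terms.  There are at
  most $q^{2r}$ such subspaces.  By (\ref{eq:prob}) and the inequality
  $\binom{n}{s}\leq(\mathrm{e}n/s)^s$, a sequence drawn from
  $V-V_{\mathbf{x}}$ fails to be good with probability at most
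  \[
  q^{2r}\binom{64qr}{4r}q^{-8r}
  \leq\Bigl(\frac{(16\mathrm{e})^2}{q}\Bigr)^{2r}<\frac12.
  \]
  Since $(1-1/q)^{64q}\geq\mathrm{e}^{-65}$, Lemma \ref{lem:random}
  gives a good sequence $R$ for which the set $\mcS$ of all members of
  $\mcX$ that miss $R$ has size at least
  $\frac12q^{r-2}\mathrm{e}^{-65r}$.

  By Proposition \ref{prop:cone}, the matroid $M(R,\mcS)$ is in
  $\mcU(2q)$, hence in $\mcU(\ell)$, and it has at least
  $q^{2r-3}(2\mathrm{e}^{65})^{-r}$ hyperplanes.  This is at least
  $(c\ell)^{2r-3}$ with $c=1/(8\mathrm{e}^{65})$.  Give each term of
  $R$ weight $1/n$ and each element of $D$ weight $0$.  Since $R$ is
  good, each coline has weight less than $4r/n=1/(16q)\leq\delta$.
  Thus $M(R,\mcS)$ is $\ell$-diffuse.
\end{proof}

In rank $4$, no hypothesis on connectivity is needed.  The examples of
this rank in \cite{BN} have on the order of $\ell^4$ planes.

\begin{cor}\label{cor:rank4}
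  For $\ell\geq 8$, the largest number of planes in a rank-$4$ matroid
  in $\mcU(\ell)$ is between $(\ell/8)^5$ and $(16\ell+16)^5$.
\end{cor}

\begin{proof}
  The lower bound is Example \ref{ex:plain}.  For the upper bound, we
  may assume that $M$ is simple.  Its colines are lines, and each has
  at most $\ell+1$ points.  If $|E|\geq 4(\ell+1)^2$, then the uniform
  weighting shows that $M$ is $\ell$-diffuse, and Theorem
  \ref{thm:diffuse} applies.  Otherwise
  $W_3(M)\leq(\ell+1)W_2(M)\leq(\ell+1)|E|^2\leq 16(\ell+1)^5$.
\end{proof}

\section{Colored rank sequences}\label{sec:colored}

A round matroid need not be diffuse.  In this section, we show that
roundness alone gives a singly exponential bound.

\begin{thm}\label{thm:roundupper}
  Let $B=(\ell+1)^{4(\ell+1)^2}$.  A round matroid of rank $r\geq 1$
  in $\mcU(\ell)$ has at most $B^{r-1}$ hyperplanes.
\end{thm}

The rank sequence of an ordering of $E$, from which the
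$\mathcal{G}$-invariant is built, records where the rank of the
initial segments goes up.  We use a similar record that follows several
chains of flats at once.

Fix an ordering of $E$.  Let $F$ be a coline of a matroid $M$ in
$\mcU(\ell)$, and label the hyperplanes that contain $F$ as
$H_0,H_1,\ldots,H_d$, where $d\leq\ell$.  The \emph{color} of an
element $e$ is the least $i$ with $e\in H_i$.  Start with empty sets
$I_0,I_1,\ldots,I_\ell$ and scan $E$ in order.  If the current element
is in $\cl(I_i)$ for some $i$, skip it.  Otherwise, write down its
color $i$ and add the element to $I_i$.  The resulting word in the
letters $0,1,\ldots,\ell$ is the \emph{colored rank sequence} of
$(H_0,\ldots,H_d)$.  At the end of the scan, set $G_i=\cl(I_i)$ and
$a_i=|I_i|$.  Each $I_i$ is independent, so $r(G_i)=a_i$.

\begin{lemma}\label{lem:word}
  Given $M$ and the ordering, the colored rank sequence determines the
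  flats $G_0,\ldots,G_\ell$.  These flats cover $E$, and
  $H_i-F\subseteq G_i\subseteq H_i$ for $0\leq i\leq d$.
\end{lemma}

\begin{proof}
  Whether an element is skipped depends only on the current sets
  $I_i$, so the scan can be repeated from the word alone.  Every
  element is skipped or added to some $I_i$, so the flats cover $E$.
  For $i\leq d$, we have $I_i\subseteq H_i$, so $G_i\subseteq H_i$;
  for $i>d$, we have $G_i=\cl(\emptyset)\subseteq F$.  Hence an
  element of $H_i-F$ is in no $G_j$ with $j\neq i$, and so it is in
  $G_i$.
\end{proof}

The next lemma passes from $M$ to two smaller contractions.  Roundness
makes the flats $G_i$ overlap, and the overlap saves an amount of rank
proportional to the length of the word.

\begin{lemma}\label{lem:saving}
  Assume that $M$ is round and has rank $r\geq(\ell+1)^2$.  Let $n$ be
  the length of the colored rank sequence.  Then $n\geq r$, and there
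  is an index $i\leq d$ with $a_i\geq 2$ for which the flat
  \[
  Z=\cl\Bigl(H_i\cap\bigcup_{j\neq i}G_j\Bigr)
  \]
  is contained in $F$ and satisfies
  \begin{equation}\label{eq:saving}
    r(M/Z)-1\leq a_i-\frac{n}{2(\ell+1)^2}.
  \end{equation}
  Moreover, $r(M/Z)<r$.
\end{lemma}

\begin{proof}
  We have $n=a_0+\cdots+a_\ell$.  Choose $h$ with $a_h$ largest, so
  $h\leq d$ and $a_h\geq n/(\ell+1)$.  Since $M$ is round, $E-H_h$
  spans $M$.  By Lemma \ref{lem:word}, this set is covered by the
  flats $G_j$ with $j\neq h$, so $n-a_h\geq r$.  Thus
  $n-r\geq n/(\ell+1)$.

  Fix a basis of $F$, and let $p_i$ be the number of its elements that
  are in $G_i$ and in no other $G_j$.  Then $\sum_ip_i\leq r-2$, so
  $\sum_i(a_i-p_i)>n/(\ell+1)$.  Hence, for some $i$, the integer
  $\sigma=a_i-p_i$ satisfies
  \[
  \sigma>\frac{n}{(\ell+1)^2}\geq 1.
  \]
  In particular, $a_i\geq\sigma\geq 2$, and so $i\leq d$.

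  For $j\neq i$, Lemma \ref{lem:word} and its proof give
  $H_i\cap G_j\subseteq F$, so $Z\subseteq F$.  Since the flats $G_j$
  cover $E$, the flat $Z$ contains all but at most $p_i$ elements of
  the chosen basis of $F$.  Therefore
  \[
  r(M/Z)\leq p_i+2=a_i-\sigma+2.
  \]
  This is less than $r$, since $a_i\leq r-1$ and $\sigma\geq 2$.  It
  also gives (\ref{eq:saving}), since $\sigma-1\geq\sigma/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:roundupper}]
  We use induction on $r$.  Every hyperplane is spanned by $r-1$
  points, so Theorem \ref{thm:kung} gives
  $W_{r-1}(M)\leq\ell^{r(r-1)}$.  This suffices when $r<(\ell+1)^2$,
  so assume that $r\geq(\ell+1)^2$.  Contractions of round matroids
  are round, since two hyperplanes that cover a contraction of $M$
  come from two hyperplanes that cover $M$.

  For each hyperplane $H$, choose a coline $F\subset H$, label the
  hyperplanes that contain $F$, and take $i$ and $Z$ as in Lemma
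  \ref{lem:saving}.  Record, in order,
  \begin{enumerate}
  \item the colored rank sequence and the index $i$,
  \item the hyperplane $H_i-G_i$ of $M/G_i$, and
  \item the hyperplane $H-Z$ of $M/Z$.
  \end{enumerate}
  By Lemma \ref{lem:word}, item (1) determines all flats $G_j$.  Items
  (1) and (2) then determine $H_i$, and hence $Z$.  Thus the record
  determines $H$.

  For words of length $n$, there are at most $(\ell+1)^{n+1}$
  possibilities for item (1).  The matroids $M/G_i$ and $M/Z$ are
  round, and their ranks are positive and less than $r$.  By
  induction, once item (1) is given there are at most $B^{r-a_i-1}$
  possibilities for item (2).  By induction and (\ref{eq:saving}),
  there are then at most
  \[
  B^{a_i-n/(2(\ell+1)^2)}=B^{a_i}(\ell+1)^{-2n}
  \]
  possibilities for item (3).  Therefore
  \[
  W_{r-1}(M)\leq B^{r-1}\sum_{n\geq r}(\ell+1)^{1-n}\leq B^{r-1}.
  \qedhere
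  \]
\end{proof}

By Theorems \ref{thm:main} and \ref{thm:roundupper}, for each
$\ell\geq 10$ the largest number of hyperplanes in a round rank-$r$
matroid in $\mcU(\ell)$ grows exponentially in $r$, at a rate strictly
greater than $\ell$.  We have not determined that rate.  We do not
know whether the bound $O(\ell)^{2r-3}$ of Theorem \ref{thm:diffuse}
holds for all round matroids in $\mcU(\ell)$, or even for all matroids
in $\mcU(\ell)$.  Conjecture \ref{conj:BN} holds for $\ell=2$, where
the matroids are binary, and our results leave it open for
$3\leq\ell\leq 9$.

\end{document}
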